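\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,booktabs,hyperref}

\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Nondefectivity of Chow varieties by hyperplane restriction]{Nondefectivity of the Chow varieties of cubics and quaternary forms by hyperplane restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Torrance and Vannieuwenhoven proved that the Chow varieties of cubics and of quaternary forms have no defective secant varieties. Their induction has step $27$, and its base cases took more than five days of computation in spaces of dimension up to $98\,770$. We replace both the induction and the computation by elementary degenerations, removing one variable or two degrees at a time. Our inductions start from the cases that were already known, which lie in spaces of dimension at most $2300$. Everything beyond those cases is proved by hand.
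\end{abstract}

\maketitle

\section{Introduction}

Waring's problem for polynomials asks how many $d$th powers of linear forms are needed to write a generic form of degree $d$ in $n+1$ variables. It was solved by Alexander and Hirschowitz \cite{AH}. If arbitrary products of linear forms are allowed,
\[
f=\ell_{1,1}\cdots\ell_{1,d}+\cdots+\ell_{s,1}\cdots\ell_{s,d},
\]
then the least possible $s$ is the \textit{Chow rank} of $f$. The products form the \textit{Chow variety} $\mathcal C_{d,n}$, and the sums of $s$ products are dense in its secant variety $\sigma_s(\mathcal C_{d,n})$. Counting parameters gives
\[
\dim\sigma_s(\mathcal C_{d,n})\le\min\left\{s(dn+1),\binom{n+d}{d}\right\}-1,
\]
and the secant variety is \textit{nondefective} if equality holds. Arrondo and Bernardi \cite{AB} conjectured that this is always so when $d\ge3$.

Shin \cite{shin} and Abo \cite{abo} settled ternary forms. Abo also obtained partial results for $d=3$ and $n=3$ by adapting a method of Brambilla and Ottaviani \cite{BO}. Torrance then proved the following, with the help of Macaulay2.

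\begin{theorem}[{\cite[Theorem 1.4]{torrance}}]\label{small}
If $d\ne2$ or $n\le3$, then $\sigma_s(\mathcal C_{d,n})$ is nondefective for all $s\le35$.
\end{theorem}

The cases $d=3$ and $n=3$ were completed by Torrance and Vannieuwenhoven \cite{TV}. Their induction follows the expected rank, a quasipolynomial of period $27$, and so needs all cases up to $n=82$, respectively $d=82$, to be checked by computer.

\subsection{Main contribution}
We give a direct proof of their theorem.

\begin{theorem}[\cite{TV}]\label{main}
Over an algebraically closed field of characteristic zero, $\sigma_s(\mathcal C_{3,n})$ and $\sigma_s(\mathcal C_{d,3})$ are nondefective for all $n$, $d$, and $s$.
\end{theorem}

Theorem \ref{small} starts the inductions by supplying the cases $n\le22$ and $d\le22$. This is our only reliance on machine computation, and it concerns matrices with at most $2300$ rows. Nothing from \cite{TV} is used.

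The method is restriction to a hyperplane. Its usual difficulty is that the restricted tangent spaces cannot be made to fill the restricted ambient space exactly. We absorb the remainder, whatever it is, so no period appears. For quaternary forms we let two factors approach the hyperplane together, which moves two dimensions at a time. For cubics we push the remainder into the multiples of the square of the equation of the hyperplane, where it turns out to be harmless in any position (Lemma \ref{lift}).

The ingredients have the following sources. Restriction is Hirschowitz's Horace method \cite{H}, and the basic splittings of the tangent spaces to $\mathcal C_{d,n}$ are in \cite{torrance}. Rescaling before passing to a limit is in the spirit of the differential Horace method \cite{AH2,evain}. Keeping the extra vectors created by a collision goes back to Hartshorne and Hirschowitz \cite{HH}. Lemma \ref{plane}, whose first part overlaps with Abo's ternary theorem, combines torus limits as in \cite{draisma} with the sliding of monomials as in \cite{yang}.

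\subsection{Outline}
Section \ref{sec:terracini} reduces the problem to linear algebra, and Section \ref{sec:deg} collects the facts on degenerations that we need. The inductions on degree and on dimension occupy Sections \ref{sec:quat} and \ref{sec:cub}. Section \ref{sec:proof} concludes.

\section{Secant varieties and Terracini's lemma}\label{sec:terracini}

Let $V$ be a vector space of dimension $n+1$ over an algebraically closed field $\kk$ of characteristic zero. For a \textit{split} form $F=\ell_1\cdots\ell_d\in S^dV$, put
\[
D_F=\langle F/\ell_1,\dots,F/\ell_d\rangle,\qquad T_F=D_F\cdot V.
\]
For generic split $F$ these spaces have dimensions $d$ and $dn+1$, and $T_F$ is the tangent space to the cone over $\mathcal C_{d,n}$.

\begin{lemma}[Terracini \cite{terracini}]\label{terr}
For generic split forms $F_1,\dots,F_s$, we have $\dim\sigma_s(\mathcal C_{d,n})+1=\dim(T_{F_1}+\dots+T_{F_s})$.
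\end{lemma}

Put $m=n+1$ for cubics and $m=d+1$ for quaternary forms. In both cases $\dim T_F=3m-2$, and the ambient space has dimension $N_m=\binom{m+2}{3}$. Their ratio is
\[
\nu_m=\frac{N_m}{3m-2}=\frac{m^2}{18}+\frac{11m}{54}+\frac{20}{81}+\frac{40}{81(3m-2)}.
\]
Thus $\nu_m<35$ for $m\le23$, while $\nu_{24}>37$, and
\begin{equation}\label{nu}
\nu_m-\nu_{m-1}>\frac m9\quad(m\ge3),\qquad \lfloor\nu_m\rfloor\ge2m-11\quad(m\ge24).
\end{equation}

\section{Degenerations}\label{sec:deg}

Write $V=V'\oplus\langle x\rangle$, and let a bar denote setting $x=0$. A subspace $U\subset S^dV$ has a \textit{trace} $\Tr U=\{\bar f:f\in U\}$ and a \textit{residual} $\Res U=\{g:xg\in U\}$, and
\[
\dim U=\dim\Tr U+\dim\Res U.
\]

The dimension of a span can only drop when its generators are specialized. In particular, let $Z\subset S^dV$ be fixed, and let $P$ be a space built from generic linear forms. Then $\dim(Z+P)$ can only drop when $Z$ is replaced by a \textit{degeneration}, that is, by a point in the closure of its $\GL(V)$-orbit in the Grassmannian. By Borel's fixed point theorem, $Z$ has a Borel-fixed degeneration.

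We also recall that a Borel subgroup of $\GL_2$ fixes exactly one subspace of $S^k\kk^2$ of each dimension. Using opposite Borel subgroups, we see that any two subspaces of $S^k\kk^2$ meet in the least possible dimension after a generic translation of one of them.

The spaces $D_F$ have this last property in any number of variables.

\begin{lemma}\label{general}
Let $G$ be a monomial of degree $d+1$ in some generic linear forms, and let $\ell_1,\dots,\ell_r$ be distinct ones among them that divide $G$. For every fixed subspace $Z\subset S^dV$,
\[
\dim(Z+\langle G/\ell_1,\dots,G/\ell_r\rangle)=\min\{\dim Z+r,\ \dim S^dV\}.
\]
\end{lemma}

\begin{proof}
We may take $Z$ Borel-fixed, hence spanned by monomials and stable under the operators $x_j\,\partial/\partial x_0$. Setting $x_0=1$ identifies $S^dV/Z$ with a local algebra $\kk[x_1,\dots,x_n]/I$, where $I$ is a monomial ideal. Here $G$ is a unit, so it suffices to consider the elements $1/\ell_i$. If $\ell_i=1-\sum_ja_{ij}x_j$, then the coefficient of $x^\alpha$ in $1/\ell_i$ is a multinomial coefficient times $a_i^\alpha$. A matrix of distinct monomials evaluated at generic points $a_i$ has maximal rank.
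\end{proof}

\section{Induction on degree for quaternary forms}\label{sec:quat}

\subsection{A lemma on ternary forms}

\begin{lemma}\label{plane}
Let $\dim V=3$, $\alpha\ge1$, and $\alpha(2d+1)+5\beta+11\le\binom{d+2}2$. In $S^dV$, take $\alpha$ spaces $T_F$, $\beta$ spaces $GT_{uv}$, and $\gamma$ spaces $GV$, where all $F$ and $G$ are generic split forms and all $u,v$ are generic linear forms. Their sum has dimension
\[
\min\left\{\alpha(2d+1)+5\beta+3\gamma,\ \binom{d+2}2\right\}.
\]
\end{lemma}

\begin{proof}
Identify $S^dV$ with the polynomials of degree at most $d$ in $y,z$. Call $Z$ a \textit{segment} of level $k$ if it is the sum of the homogeneous components of degree greater than $k$ and a proper subspace $Z_k$ of the component of degree $k$. Then $S^dV/Z$ is a local algebra. Starting from $Z=0$, we add the spaces in the order listed. It suffices to show that each one raises the dimension as much as possible, and that the sum, if not everything, degenerates to a segment again.

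\smallskip\noindent\textit{The spaces $T_F$.}
We may assume that $Z_k$ is spanned by the monomials with the highest powers of $z$. Arrange the monomials $y^iz^j$ outside $Z$ in columns indexed by $j$. The lengths of the columns are $k+1,k,\dots,1$, with at most one value omitted. Order these monomials by $j$ and then by $i$, and let $B$ consist of the first $2d+1$. We claim that $B$ is the set of smallest monomials of the elements of $T_F$ modulo $Z$.

As $F$ is a unit, we may replace $T_F$ by $T_F/F$. This is the sum of $\langle1\rangle$ and the $d$ planes $\langle y/\ell,z/\ell\rangle$, one for each factor $\ell=1-\xi y-\zeta z$. Differentiating $\log\ell$ with respect to $\xi$ and $\zeta$ shows that such a plane is spanned by
\[
\sum i\,c_{ij}(\xi y)^i(\zeta z)^j\quad\text{and}\quad\sum j\,c_{ij}(\xi y)^i(\zeta z)^j,\qquad c_{ij}\ne0 .
\]
Treat the planes one at a time, with $(\xi,\zeta)=(\varepsilon,\varepsilon^{d+1})$ and $\varepsilon\to0$. Modulo the monomials already obtained, each plane tends to the span of two monomials: the first unused one, and the first unused one whose exponent is not proportional to that of the former.

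The first $k$ planes therefore give $y,\dots,y^k$ and the $k$ monomials that follow. Each later plane gives the next two monomials, because outside column $0$ consecutive exponents are never proportional. Indeed, only the last column can have length one. Hence $T_F/F$ projects isomorphically onto $\langle B\rangle$, which proves the claim.

It follows that $Z+T_F$ degenerates to $Z\oplus\langle B\rangle$. Let $q+1$ be the length of the last column that meets $B$. The numbers of monomials left in the columns are $q,q-1,\dots,1,0$, with one entry replaced by some number between $0$ and $q$. Pass to a Borel-fixed limit for $\GL(\langle1,y\rangle)$, which pushes the remaining monomials to the bottom of each column. Then do so for $\GL(\langle1,z\rangle)$, which sorts the columns by length. The sorted lengths differ from $q,q-1,\dots,0$ by at most one, always in the same direction. So we have reached a segment. From now on its level is at most $d-2$, since $\alpha\ge1$.

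\smallskip\noindent\textit{The remaining spaces.}
Take $P=G\langle y,z,y^2,yz,z^2\rangle$ or $P=G\langle1,y,z\rangle$. The homogeneous components $G_{j-1}$ and $G_j$ are nonzero and coprime for $1\le j\le\deg G$, as one sees by setting all but $j$ factors of $G$ equal to $1$. For $j\le d-2$, the first space therefore projects injectively to degree $j$ if $j\ge4$, and the second does so if $j\ge2$.

When the first space is added, $Z$ has codimension at least $16$, so $k\ge5$. When the second is added, suppose for now that the codimension is at least $7$, so $k\ge3$. In both cases $P$ injects into degree $k$ and into degree $k-1$. After a generic change of $y,z$, it has maximal rank in degree $k$ modulo $Z_k$, and the kernel injects into degree $k-1$. The top-degree forms of $Z\oplus P$ thus make up a segment. In codimension $6$ the same argument applies, as there is no kernel.

In codimension at most $5$, the space $G\langle1,y,z\rangle$ still has maximal rank because $G$ is a unit. The sum then has codimension at most $2$, and proper Borel-fixed subspaces of such codimension are segments.
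\end{proof}

\subsection{The induction}

\begin{proposition}\label{quat}
Let $d\ge23$. If all secant varieties of $\mathcal C_{d-2,3}$ are nondefective, then so is $\sigma_s(\mathcal C_{d,3})$ for $s=\lfloor\nu_{d+1}\rfloor$ and $s=\lceil\nu_{d+1}\rceil$.
\end{proposition}

\begin{proof}
Put $\nu=\nu_{d+1}$ and $\Delta=s(3d+1)-N_{d+1}$. We have $162N_{d+1}\equiv80\pmod{3d+1}$, and $3d+1$ does not divide $80$, so $\Delta\ne0$. Choose $\eta\in\{0,\operatorname{sign}\Delta\}$ such that $\binom{d+2}2+\eta-3s$ is even. Division with remainder gives
\begin{align*}
\tbinom{d+2}2+\eta-3s&=(2d-2)\alpha+2\beta,&&0\le\beta\le d-2,\\
\tbinom{d+1}2-3\gamma-\beta&=(2d-4)\alpha'+r,&&0\le r<2d-4,
\end{align*}
where $\gamma=s-\alpha-\beta$. Since $\binom{d+2}2\ge8\nu$ and $\nu+1>s\ge2d-9$, both left-hand sides are at least $4d-4$. It follows that $2\le\alpha,\alpha'\le d/3$ and $\gamma\ge2d/3-7\ge d/3$.

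\smallskip\noindent\textit{First restriction.}
Apply the linear automorphism of $S^dV=S^dV'\oplus xS^{d-1}V$ that multiplies the first summand by $\varepsilon^{-3}$, and let $\varepsilon\to0$. Choose the $s$ points as follows, with $F,G$ generic split forms and $u,v\in V'$ generic. The limit of each tangent space has the trace and residual shown.
\[
\begin{array}{cccc}
\toprule
\text{number}&\text{point}&\text{trace}&\text{residual}\\
\midrule
\alpha&F&T_{\bar F}&D_F\\
\beta&(x+\varepsilon^2u)(x+\varepsilon^2v)G&\bar G\,T_{uv}&xT_G+\langle(u-v)G\rangle\\
\gamma&xG&\bar GV'&T_G\\
\bottomrule
\end{array}
\]
Only the middle row needs comment. Its trace comes from the tangent vectors $\varepsilon(x+\varepsilon^2u)Gy$ and $\varepsilon(x+\varepsilon^2v)Gy$ with $y\in V'$. Its residual comes from $(x+\varepsilon^2u)(x+\varepsilon^2v)T_G$ and $x(u-v)G$.

The dimensions of the traces add up to $\binom{d+2}2+\eta$, and $3\gamma-\eta\ge11$. By Lemma \ref{plane}, they span a space of dimension $\binom{d+2}2+\min\{0,\eta\}$.

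\smallskip\noindent\textit{Second restriction.}
It remains to bound the sum of the residuals in $S^{d-1}V$ from below. By Lemma \ref{general}, we may replace the spaces $D_F$ by any $\alpha d$ forms. We take $r$ generic forms in $S^{d-1}V'$ and $\alpha d-r$ generic multiples of $x$. In $\gamma-\alpha'$ of the $\gamma$ spaces $T_G$, we specialize one factor to $x$.

The new trace contains $\alpha'$ tangent spaces, $\gamma-\alpha'$ spaces of the third kind in Lemma \ref{plane}, the $\beta$ generic split forms $(u-v)\bar G$, and $r$ generic forms. Their dimensions add up to $\binom{d+1}2$, of which at least $s-\alpha-\alpha'\ge11$ do not come from tangent spaces. By Lemmas \ref{plane} and \ref{general}, they span $S^{d-1}V'$.

The new residual contains $\beta+\gamma-\alpha'$ generic tangent spaces to $\mathcal C_{d-2,3}$, together with $\alpha'$ spaces $D_G$ and $\alpha d-r$ generic forms. Their dimensions add up to $N_{d-1}+\Delta-\eta$. By the hypothesis and Lemma \ref{general}, they span a space of dimension $N_{d-1}+\min\{0,\Delta-\eta\}$.

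As $\eta$ lies between $0$ and $\Delta$, the three contributions total $N_{d+1}+\min\{0,\Delta\}$.
\end{proof}

\section{Induction on dimension for cubics}\label{sec:cub}

\subsection{A lemma on quadrics}
Now let $\dim V=m$. A \textit{piece} is one of the following sets of quadrics, named after the corresponding graphs:
\[
\text{a \textit{triangle} }\{ab,ac,bc\},\qquad\text{a \textit{lollipop} }\{ab,b^2\},\qquad\text{an \textit{edge} }\{ab\}.
\]
The linear forms $a,b,c$ are its \textit{vertices}. A generic piece $A$ satisfies $\dim AV=|A|(m-1)+1$, and $AV=T_{abc}$ for a triangle. Lemma \ref{general} applies to every subset of a generic piece, with $G=abc$ or $G=ab^2$. A \textit{lift} of a piece is obtained by adding multiples of $x$ to its vertices.

The point of the next lemma is that $K$ may depend on the pieces.

\begin{lemma}\label{lift}
Let $W=W'\oplus\langle x\rangle$ have dimension $w$, and fix $Z\subset S^2W'$. Let $A_1,\dots,A_p$ be generic pieces in $S^2W'$, with $p\ge w-1$. For every subspace $K\subset W'$ there are lifts $\tilde A_i$ such that
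\[
\dim\Bigl(Z+xK+\langle x^2\rangle+\sum\langle\tilde A_i\rangle\Bigr)\ge\min\left\{\dim Z+\dim K+1+\sum|A_i|,\ \binom{w+1}2\right\}.
\]
\end{lemma}

\begin{proof}
We treat the pieces in turn, enlarging $K$ until it contains the vertex $b$ of each. Replace the vertices $u$ of a piece by $u+t\xi_ux$, and let $t\to\infty$. Modulo $xK+\langle x^2\rangle$, a quadric $uv$ is unchanged if $\xi_uv+\xi_vu\in K$. Otherwise it tends, after division by $t$, to $x(\xi_uv+\xi_vu)$.

If $b\in K$, take $\xi=0$. If $b\notin K$, take $\xi_a=1$ and the other values zero. For an edge, a lollipop, or a triangle with $c\in K$, this trades the quadric $ab$ for the new element $b$ of $K$. For a triangle with $b,c$ independent modulo $K$, it trades $ab,ac$ for $b,c$. The roles of $a$ and $c$ may be exchanged, so the only case left is a triangle with $a\equiv\theta b$ and $c\equiv\theta'b$ modulo $K$, where $\theta\theta'\ne0$. There $(\xi_a,\xi_b,\xi_c)=(\theta,1,-\theta')$ trades $ab$ for $b$ and leaves $ac,bc$ unchanged.

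Each quadric given up raises $\dim K$ by one. At the end $K$ contains $p$ generic vectors, so we have all of $xW$. The quadrics not given up have maximal rank in $S^2W'/Z$, by Lemma \ref{general} applied to the finitely many choices of subsets of the $A_i$.
\end{proof}

\subsection{Configurations}
We now describe the spaces that arise from a sum of tangent spaces by repeatedly taking traces.

\begin{definition}
A \textit{configuration} in $V$ consists of $p$ pieces with disjoint sets of vertices, a set $H$ of $h$ \textit{marked} linear forms, some of which may be vertices, and one more linear form $x$. All these forms are generic. A piece is \textit{tied} if it has a marked vertex, and \textit{free} otherwise. The tied pieces are edges with both vertices marked, apart from at most one of each of the following:
\begin{itemize}
\item an edge with just one vertex marked;
\item a lollipop $\{ab,b^2\}$ with just $a$ marked;
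\item an \textit{anchored} edge $\{bc\}$ with just $b$ marked, whose vertex $c$ is the \textit{anchor}.
\end{itemize}
Let $Q_H$ be the span of the products of two distinct marked forms, and let $h^\circ$ be the number of these products that are not edges. The \textit{size}, \textit{space}, and \textit{virtual dimension} of the configuration are
\[
\mu=\sum_A\dim AV,\qquad U=\sum_AAV+xQ_H\ [{}+xcV],\qquad v=\mu+h^\circ\ [{}+m-1],
\]
where the bracketed terms are present if there is an anchor $c$. Clearly $\dim U\le v$. The configuration is \textit{good} if $\dim U=\min\{v,N_m\}$.
\end{definition}

Fix $M\ge24$, the number of variables in which we want the theorem. The following conditions ensure that we do not run out of pieces on the way down from $M$.

\begin{definition}\label{adm}
A configuration with $4\le m\le M$ is \textit{admissible} if
\begin{enumerate}[(a)]
\item $h\le m/2+1$, there is no anchor if $m\le10$, and no piece is tied if $m\le9$;
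\item $\mu\ge N_m-m(m-1)/3$ if $m\ge5$;
\item there are at most $\min\{2,M-m\}$ lollipops;
\item if there is a triangle, then $p\ge\lfloor\nu_M\rfloor-\max\{0,M-2-m\}$, and if moreover $m\le M-2$, then there is a free edge.
\end{enumerate}
It is \textit{reduced} if it has no triangle or $\mu<N_m+2(m-1)$.
\end{definition}

Replacing a triangle by one of its edges lowers $\mu$ by $2(m-1)$ and preserves admissibility. Thus the space of a nonreduced admissible configuration contains that of a reduced one with $\mu\ge N_m$. If the latter is good, so is the former.

\begin{lemma}\label{count}
A reduced admissible configuration has the following properties.
\begin{enumerate}[(i)]
\item If $m\le11$, it has no triangle.
\item If $m\ge5$, it has at least $m$ free pieces.
\item If it has a triangle, then it has at least two edges when $m=M-1$, and at least three when $m\le M-2$.
\end{enumerate}
\end{lemma}

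\begin{proof}
(i) If there were a triangle, then (d) and \eqref{nu} would give $p\ge m+15\ge N_m/m$, and so $\mu\ge N_m+2(m-1)$.

(ii) At most $m/2+1$ pieces are tied, and none if $m\le9$. If there is a triangle, then $p\ge M+m-11\ge3m/2+1$. Otherwise $\mu\le mp+2(m-1)$, and (b) gives $p\ge(m^2+m-8)/6+2/m$. This exceeds $m-1$ for $m\ge5$, and $3m/2+1$ for $m\ge10$.

(iii) With $e$ edges and $l$ lollipops, $\mu=(3m-2)p-(m-1)(2e+l)$. By (d) and \eqref{nu}, the difference $p-\nu_m$ exceeds $5/3$ if $m=M-1$, and exceeds $4$ if $12\le m\le M-2$. Reducedness gives $2e+l+2>3(p-\nu_m)$, and we conclude by (c).
\end{proof}

\subsection{The induction}

\begin{proposition}\label{cub}
Every admissible configuration is good.
\end{proposition}

\begin{proof}
We use induction on $m$, and may assume that the configuration is reduced.

\smallskip\noindent\textit{The case $m=4$.}
There are no triangles or tied pieces, and $h\le3$. Lemma \ref{general} applies to $xQ_H$, so we may discard this summand. Let $a,b,c,d$ be a basis of $V$, and put $q=(a+b+c+d)^2$. Note that an edge may be specialized to any quadric of rank at most two.

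\textit{No lollipop.} Modulo $a^2,b^2,c^2,d^2$, the products $aq,\dots,dq$ span the four squarefree cubic monomials. So five edges give a direct sum equal to $S^3V$.

\textit{One lollipop.} Modulo $ab,b^2,c^2,d^2$, the cubics have the basis $a^3$, $a^2c$, $a^2d$, $bcd$, $acd$. The first terms of $aq,cq,dq,bq$ are the first four of these. So three edges give a direct sum of dimension $19$, and a fourth fills $S^3V$.

\textit{Two lollipops.} Modulo $ab,b^2,cd,d^2$, the cubics have the basis $a^3$, $c^3$, $bc^2$, $a^2d$, $a^2c$, $ac^2$. The edge $a^2+c^2$ contributes four dimensions, and $ac$ the last two.

\smallskip
Now let $m\ge5$. Write $V=V'\oplus\langle x\rangle$, and put the marked forms and the vertices of the tied pieces in $V'$.

\smallskip\noindent\textit{Step 1: specialization.}
We \textit{convert} some free pieces by the following moves, with $e,e',b\in V'$ generic.
\[
\begin{array}{ccccc}
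\toprule
\text{move}&\text{piece}&\text{vertices}&\text{centers}&\text{trace}\\
\midrule
\mathrm{I}&\text{edge}&x,\ e&e&\text{none}\\
\mathrm{II}&\text{triangle}&x,\ e,\ e'&e,\ e'&\{ee'\}\\
\mathrm{III}&\text{triangle}&e,\ b+x,\ b-x&e&\{eb,b^2\}\\
\bottomrule
\end{array}
\]
An anchor also counts as a center, so that $xeV\subset U$ for every center $e$. Let $k_0\in\{0,1\}$ be the number of anchors. To obtain $k$ centers, where $k_0\le k\le\lceil m/2\rceil$, use move II as often as possible. If one more center is needed, a triangle is left, and $m\ge M-1$, use move III. Otherwise finish with move I. This is possible by (d), and because at least $m-2$ free pieces are edges or triangles. Let $E$ be the span of the centers.

Take a generic $x'\in V'$. If $x$ is replaced by $x+i\varepsilon x'$ in the $i$th converted piece, then for $\varepsilon\ne0$ the space $U$ contains $x'ee'$ for any two distinct centers $e,e'$. Letting $\varepsilon\to0$, we may therefore add these cubics to the specialized $U$ and still obtain a lower bound for the original dimension.

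The trace of $U$ is now the space of a configuration $\Gamma_k$ in $V'$. Its pieces are the traces of the old ones, its marked forms are the centers, and $x'$ takes the place of $x$. Its virtual dimension is
\[
\tau_k=\tau_{k_0}-(m-1)(k-k_0)+\tbinom k2+t_k,
\]
where $t_k$, the number of converted triangles, is nondecreasing in $k$. Hence $\tau_{k-1}-\tau_k\le m-k$. Also $\tau_{k_0}\ge\mu(m-2)/(m-1)\ge N_{m-1}$ by (b). Choose the least $k\ge k_0$ such that
\[
\tau_k-N_{m-1}\le m-2-k\qquad\text{or}\qquad k=\lceil m/2\rceil .
\]
By minimality, the \textit{excess} $X=\tau_k-N_{m-1}$ is nonnegative.

If $k<m/2$, we need a second configuration. Choose an unconverted free piece $A_0$: a triangle $\{ab,ac,bc\}$ if there is one, and an edge $\{ab\}$ otherwise. Obtain $\Gamma'$ from $\Gamma_k$ by deleting $A_0$, marking $b$, and, if $A_0$ is a triangle, adding the edge $\{bc\}$ with anchor $c$.

\smallskip\noindent\textit{Step 2: $\Gamma_k$ and $\Gamma'$ are admissible.}
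Put $m'=m-1$. Conditions (a) and (c) follow from the construction and Lemma \ref{count}(i).

For (b), the size of $\Gamma_k$ falls short of $N_{m'}$ by at most $\binom k2$, where $k\le m'/2+1$. For $\Gamma'$ we have $k\le m'/2$. Its shortfall is at most $\binom k2+m'$ if $A_0$ is an edge. It is at most $\binom k2+2m'-2$ if $A_0$ is a triangle, and then $m'\ge11$. For $m'\ge5$, each of these three bounds is at most $m'(m'-1)/3$.

For (d), suppose that a triangle survives. Then move I was used at most once, and not at all if $m\ge M-1$. Nothing else has changed the number of pieces. Every old edge that is neither converted nor anchored is now free, and Lemma \ref{count}(iii) provides such an edge when $m'\le M-2$.

By induction, both configurations are good. In particular, $\Tr U=S^3V'$.

\smallskip\noindent\textit{Step 3: the residual.}
The residual contains $EV$, $Q_H$, and all the pieces. We work in $S^2V/EV=S^2W$, where $W=V/E=W'\oplus\langle x\rangle$ has dimension $w=m-k$. At least $w$ free pieces are unconverted.

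Let $Z\subset S^2W'$ be spanned by $Q_H$, the tied pieces other than the anchored edge, and the square $b^2$ from move III if that move was used. Let $z$ be the number of distinct quadrics in this list. We claim that
\begin{equation}\label{Z}
\dim Z=\min\left\{z,\tbinom w2\right\}.
\end{equation}
If $h\ge w$, take $w$ of the marked forms to be a basis of $W'$ and its sum. Then $Q_H=S^2W'$. If $h<w$, extend $H$ to a basis of $W'$, so that $Q_H$ is spanned by squarefree monomials. Specialize the edge with one marked vertex to the square of that vertex. In a tied lollipop put $b=a+u$, where $u$ is a third basis vector; there is room, as $w\ge5$ when a piece is tied. Modulo squarefree monomials, these pieces span distinct squares. Lemma \ref{general} takes care of the square from move III, and \eqref{Z} follows.

On passing to the trace, the contribution of an unconverted piece $A$ to the size drops by $|A|$. For moves I, II, and III the drops are $m$, $2m-1$, and $m+1$. Since $\dim EV=km-\binom k2$, we find
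\[
v=\tau_k+\dim EV+\lambda,\qquad\lambda=z+\sum_{A\text{ free, unconverted}}|A|.
\]
It therefore suffices to prove
\begin{equation}\label{goal}
\dim(\Res U/EV)\ge\min\left\{\lambda+X,\tbinom{w+1}2\right\}.
\end{equation}

\smallskip\noindent\textit{Case 1: $k=\lceil m/2\rceil$.}
Keep the unconverted free pieces generic in $V$. There are at least $w$ of them, so \eqref{Z} and Lemma \ref{general} show that the left side of \eqref{goal} is at least $\min\{\lambda,\binom{w+1}2\}$. (Having $b^2-x^2$ in place of $b^2$ cannot lower $\dim Z$.) We show that $\lambda\ge\binom{w+1}2$.

Let $\rho$ be the total number of quadrics in the pieces of $\Gamma_k$. From $(m-1)\rho+\binom k2\ge\tau_k\ge N_{m-1}$ we get
\[
\rho-\binom{w+1}2\ge\begin{cases}m(m-5)/24&\text{if $m$ is even,}\\ m(m+1)/24&\text{if $m$ is odd.}\end{cases}
\]
The right side is nonnegative, and exceeds $k/2$ if $m\ge11$. All $\rho$ quadrics are counted in $\lambda$, except those divisible by a center. There are at most $k/2+1$ exceptions, and none if $m\le10$. So the integer $\lambda-\binom{w+1}2$ is greater than $-1$.

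\smallskip\noindent\textit{Case 2: $k<m/2$.}
Here $X\le m-2-k$, and we use $A_0$ to carry the excess into the residual. For the moment, put the vertices of all unconverted pieces in $V'$. Let $U^\circ\subset S^3V'$ be the space of $\Gamma_k$ with the quadric $ab\in A_0$ left out, and put
\[
K=\{y\in V':aby\in U^\circ\}.
\]
Let $\delta=m-1$ if $A_0$ is an edge, and $\delta=m-2$ if it is a triangle. Then $\dim U^\circ\le\tau_k-\delta$. Setting $a=x'$ turns $U^\circ+abE$ into the space of $\Gamma'$, whose virtual dimension is $\tau_k-\delta+k\le N_{m-1}$. As $\Gamma'$ is good, it follows that $\dim U^\circ=\tau_k-\delta$ and $K\cap E=0$. Moreover $U^\circ+abV'=S^3V'$. Thus $K$ embeds in $W'$, with
\[
\dim K=X\ \text{ for an edge},\qquad\dim K=X+1\ \text{ for a triangle}.
\]

Lifting pieces does not change the trace. Fix any lifts of the other unconverted free pieces, and replace the vertices $a,b$ of $A_0$ by $a+tx,b+tx$. For $y\in K$, write $aby=acy_1+bcy_2+\bar f$, where $f$ lies in the summands of $U$ other than $A_0V$. (The terms with $c$ are absent for an edge.) Then $U$ contains
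\[
(a+tx)(b+tx)y-(a+tx)cy_1-(b+tx)cy_2-f=x\bigl(t^2xy+O(t)\bigr).
\]
As $t\to\infty$, the residual therefore acquires $xK$. From $A_0$ itself it acquires $x^2$, and also $c(a-b)$ if $A_0$ is a triangle. These account for $X+|A_0|$ generators in all.

In the case of a triangle, include the generic product $c(a-b)$ in $Z$; by Lemma \ref{general}, \eqref{Z} holds with $z+1$ in place of $z$. At least $w-1$ unconverted free pieces remain. Choosing their lifts by Lemma \ref{lift} gives \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By Lemma \ref{terr}, it is enough to treat $s=\lfloor\nu_m\rfloor$ and $s=\lceil\nu_m\rceil$, since a subfamily of independent spaces is independent and an enlargement of a spanning family spans. For $m\le23$ these values are at most $35$, and Theorem \ref{small} applies.

\smallskip\noindent\textit{Case 1: quaternary forms.}
The degrees $d\ge23$ follow by induction from Proposition \ref{quat}.

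\smallskip\noindent\textit{Case 2: cubics.}
Let $M=n+1\ge24$. The configuration of $s$ triangles with no marked forms is admissible, because $\mu=s(3M-2)>N_M-3M\ge N_M-M(M-1)/3$. Its space is a sum of $s$ generic tangent spaces, and it is good by Proposition \ref{cub}. \qed

\end{document}
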